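\documentclass[11pt,a4paper]{article}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm,enumitem}
\usepackage[plain]{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\heis}{\mathbb{H}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\sign}{sgn}

\title{\large\bfseries A SHORT PROOF OF THE CLASSIFICATION OF BOOST-SYMMETRIC\\
CONSTANT MEAN CURVATURE SURFACES\\
IN THE SUB-LORENTZIAN HEISENBERG GROUP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borza, Pinamonti and Zoghlami classified the boost-symmetric spacelike surfaces of constant horizontal mean curvature in the sub-Lorentzian Heisenberg group, treating four families one at a time. We give a short, self-contained proof that handles all of them together. Each surface is generated by a curve in the Minkowski plane. Its regularity, characteristic set and causal behaviour are determined by the points where this curve meets the light cone of the origin, and two surfaces are isometric exactly when their curves differ by a linear Lorentz map.
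\end{abstract}

\noindent\textbf{\textit{Keywords---}} Sub-Lorentzian Heisenberg group, constant mean curvature, achronal surfaces

\noindent\textbf{\textit{MSC (2020)---}} 53C50, 53C17, 53A10

{\small\tableofcontents}

\section{Introduction}

Placing a left-invariant Lorentzian metric on the horizontal planes of the Heisenberg group $\heis$ gives the basic example of sub-Lorentzian geometry. Its reachable sets and geodesics are described in \cite{Gro06,SS23}, its infinitesimal symmetries in \cite{GW15}, and its optimal transport and synthetic curvature in \cite{BKW25,BRZ25}.

In the sub-Riemannian Heisenberg group, constant mean curvature surfaces are studied through the horizontal curves that foliate them \cite{CHMY05,RR08}, and the rotationally symmetric ones were classified by Ritor\'e and Rosales \cite{RR06}. Motivated by a Lorentzian isoperimetric problem, Borza, Pinamonti and Zoghlami \cite{BPZ26} obtained the corresponding classification for spacelike surfaces invariant under the boosts
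\[
B_u(x,y,z)=(x\cosh u+y\sinh u,\ x\sinh u+y\cosh u,\ z),\qquad u\in\R.
\]
Their proof, the only one we know of, occupies Section~3 of their paper and consists of some forty statements. It uses different isometry invariants and different causal estimates for the different families. The purpose of this note is to replace that case analysis by arguments common to all the families.

We first state the result; the definitions are in Section~\ref{sec:prelim}. For a horizontal curve $\gamma$, put $S_\gamma=\bigcup_{u\in\R}B_u(\gamma)$. The \emph{model surfaces} $S_{(c,d)}$ and $S_{(\varepsilon,\alpha,\beta)}$, with $c,d,\alpha,\beta\in\R$ and $\varepsilon=\pm1$, are those generated by
\begin{align*}
\gamma_{(c,d)}(t)&=\bigl(\cosh t+c,\ \sinh t+d,\ \tfrac12(t+c\sinh t-d\cosh t+d)\bigr),\\
\gamma_{(\varepsilon,\alpha,\beta)}(t)&=\bigl(\alpha+t\sinh\beta,\ \varepsilon t\cosh\beta,\ \tfrac12\varepsilon\alpha t\cosh\beta\bigr).
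\end{align*}
We write $\Delta=c^2-d^2$ and $m=\alpha\cosh\beta$, and use primes for the parameters of a second surface. Two surfaces are called isometric if an isometry of $\heis$ maps one onto the other.

\begin{theorem}[Borza--Pinamonti--Zoghlami]\label{thm:main}\leavevmode
\begin{enumerate}[label=\normalfont(\roman*)]
\item The smooth parts of $S_{(c,d)}$ and $S_{(\varepsilon,\alpha,\beta)}$ are spacelike and have constant horizontal mean curvature, with $|H|=1$ and $H=0$ respectively. Conversely, every connected, embedded, boost-symmetric $C^2$ spacelike surface with constant $H$ is an open subset of a model surface, up to a vertical translation, a dilation and the isometry $(x,y,z)\mapsto(-x,-y,z)$.

\item The regularity and causal behaviour of the models are as in Table~\ref{tab:causal}. A singular model has exactly one point at which it is not locally Euclidean, and this point lies on the $z$-axis. For $\alpha=0$ the model is $\{(x,y,0):|y|>|x|\}\cup\{0\}$. The characteristic set of $S_{(c,d)}$ is the union of the horizontal null half-lines
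\begin{equation}\label{eq:char1}
\Bigl\{\Bigl(s,\ \eta s,\ \tfrac d2+\tfrac\eta4\bigl(\Delta-1-2\log(\eta d-c)\bigr)\Bigr):(1-\Delta)s>0\Bigr\}
\end{equation}
over those $\eta\in\{\pm1\}$ with $\eta d>c$. That of $S_{(\varepsilon,\alpha,\beta)}$ is the union of
\begin{equation}\label{eq:char2}
\Bigl\{\Bigl(s,\ \eta s,\ \tfrac\eta4\alpha^2\bigl(1+e^{2\eta\varepsilon\beta}\bigr)\Bigr):\alpha s>0\Bigr\},\qquad \eta=\pm1.
\end{equation}

\item The surfaces $S_{(c,d)}$ and $S_{(c',d')}$ are never related by a time-inverting isometry, and are related by a time-preserving one exactly as in Table~\ref{tab:isom}. The surfaces $S_{(\varepsilon,\alpha,\beta)}$ and $S_{(\varepsilon',\alpha',\beta')}$ are related by a time-preserving boost if and only if $m'=m$, and by a time-inverting boost if and only if $m'=-m$. The same two conditions hold for rotations. Models, or dilates of models, with different values of $|H|$ are not isometric.
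\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Parameters & Regularity & Characteristic half-lines & Causal behaviour\\
\hline
$\Delta>0$, $c>0$ & smooth & $0$ & acausal\\
$\Delta=0$, $c\ge0$ & smooth & $0$ & acausal\\
$\Delta=1$, $c<0$ & singular & $0$ & acausal\\
$\Delta<0$ & smooth & $1$ & not achronal\\
$\Delta=0$, $c<0$ & smooth & $1$ & not achronal\\
$0<\Delta\ne1$, $c<0$ & smooth & $2$ & not achronal\\
\hline
$\alpha=0$ & singular & $0$ & acausal\\
$\alpha\neq0$ & smooth & $2$ & not achronal\\
\hline
\end{tabular}
\caption{Geometry of $S_{(c,d)}$ (top) and $S_{(\varepsilon,\alpha,\beta)}$ (bottom).}
\label{tab:causal}
\end{table}

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & Time-preserving boost & Time-preserving rotation\\
\hline
$\Delta<0$ & $\Delta'=\Delta$, $dd'>0$ & $\Delta'=\Delta$, $dd'<0$\\
$\Delta>0$ & $\Delta'=\Delta$, $cc'>0$ & $\Delta'=\Delta$, $cc'>0$\\
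$d=\omega c\ne0$, $\omega=\pm1$ & $d'=\omega c'$, $cc'>0$ & $d'=-\omega c'$, $cc'>0$\\
$c=d=0$ & $c'=d'=0$ & $c'=d'=0$\\
\hline
\end{tabular}
\caption{Necessary and sufficient conditions for an isometry of the given type to map $S_{(c,d)}$ onto $S_{(c',d')}$.}
\label{tab:isom}
\end{table}

The proof rests on two observations. The first is that, for \emph{any} spacelike curve $\gamma$, the surface $S_\gamma$ is acausal if it has no characteristic point, and fails to be achronal near every characteristic point (Proposition~\ref{prop:causal}). This needs neither the curvature condition nor a description of the causal future of a point. The second is that an isometry between two models matches up the hyperbolas or lines to which their horizontal foliations project. This forces its action on the plane to be linear (Proposition~\ref{prop:isom}), so Table~\ref{tab:isom} is just the list of boost orbits in the Minkowski plane.

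Several ingredients come from earlier work. From \cite{BPZ26} we take the construction of the surfaces, the argument of Lemma~\ref{lem:isom}, and the disconnection argument for the singular point; all are proved again below. Monotonicity of a defining function along causal curves is also used there, for two of the acausal families. We use instead the two functions $x^2-y^2\pm4z$, which come from Grochowski's description of the reachable sets \cite{Gro06}. The converse in (i) is argued in \cite{BPZ26} near non-characteristic points. We prove it globally, by continuing horizontal curves across the characteristic set in the manner of \cite[Corollary~3.6]{CHMY05}. The variational results of \cite{BPZ26} are independent of the classification, and we discuss neither them nor the isoperimetric conjecture made there.

\section{Horizontal geometry in null coordinates}\label{sec:prelim}

\subsection{Causal structure and isometries}

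On $\heis=\R^3$, the horizontal distribution $\D$ is spanned by $X=\partial_x-\frac y2\partial_z$ and $Y=\partial_y+\frac x2\partial_z$. The metric $g$ on $\D$ is the pullback of $-dx^2+dy^2$ by $\pi(x,y,z)=(x,y)$, and $X$ is future-directed. In the coordinates
\[
a=x+y,\qquad b=x-y,\qquad w=4z,
\]
we have
\[
\D=\ker\theta,\qquad \theta=dw-b\,da+a\,db,\qquad g=-da\,db,\qquad B_u(a,b,w)=(e^ua,e^{-u}b,w).
\]
A plane curve has a horizontal lift, unique up to vertical translation. The boosts are generated by $K=a\partial_a-b\partial_b$, and
\begin{equation}\label{eq:K}
\theta(K)=-2ab.
\end{equation}
The functions $P=ab+w$ and $Q=ab-w$ are boost-invariant, and along every horizontal curve
\begin{equation}\label{eq:PQ}
\dot P=2b\,\dot a,\qquad \dot Q=2a\,\dot b.
\end{equation}

An absolutely continuous horizontal curve is \emph{future-directed causal} if $\dot a,\dot b\ge0$ and $\dot a+\dot b>0$ almost everywhere. It is \emph{timelike} if moreover $\dot a,\dot b>0$ almost everywhere. A set is \emph{acausal} (resp.\ \emph{achronal}) if no causal (resp.\ timelike) curve joins two of its points.

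An \emph{isometry} is a diffeomorphism preserving $\D$ and $g$. Vertical translations are isometries, and so is $\widehat\Lambda(\xi,z)=(\Lambda\xi,z\det\Lambda)$ for every $\Lambda\in O(1,1)$. We also write $B_u$ for the boost of the plane. Since $\Lambda B_u=B_{\pm u}\Lambda$, we have $\widehat\Lambda(S_\gamma)=S_{\widehat\Lambda\gamma}$.

\begin{lemma}\label{lem:isom}
Every isometry $F$ satisfies $\pi\circ F=\Lambda\pi+v$ for some $\Lambda\in O(1,1)$ and $v\in\R^2$.
\end{lemma}

\begin{proof}
Write $F^*\theta=\lambda\theta$, so that $F^*d\theta=\lambda\,d\theta$ on $\D$. On $\D$, the form $d\theta=2\,da\wedge db$ is a constant multiple of the area form of $g$. Hence $\lambda$ is the constant $\pm1$, and $F^*d\theta=\pm d\theta$ on the whole tangent bundle. Thus $F$ preserves $\ker d\theta=\R\partial_w$ and descends to a local isometry of the Minkowski plane. Such a map preserves the flat connection, so it is affine.
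\end{proof}

The \emph{type} of $F$ is the component of $O(1,1)$ containing $\Lambda$. In the terminology of \cite{BPZ26}, $F$ is a \emph{boost} or a \emph{rotation} according as $\det\Lambda=1$ or $-1$, and is \emph{time-preserving} or \emph{time-inverting} according as $\Lambda_{11}>0$ or $\Lambda_{11}<0$.

\subsection{Spacelike surfaces and their mean curvature}

A point $p$ of an embedded $C^2$ surface $\Sigma$ is \emph{characteristic} if $T_p\Sigma=\D_p$. At the other points, $T\Sigma\cap\D$ is a $C^1$ line field, whose maximal integral curves we call \emph{leaves}. The surface is \emph{spacelike} if its leaves are. In that case the unit tangent to the leaves and the future unit horizontal normal are
\[
T=\sinh\phi\,X+\cosh\phi\,Y,\qquad \nu=\cosh\phi\,X+\sinh\phi\,Y,
\]
for some function $\phi$. The \emph{horizontal mean curvature} is $H=g(\nabla_TT,\nu)=-T\phi$, where $\nabla$ is the connection making $X$ and $Y$ parallel.

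So $H$ is the signed curvature of the projected leaves. If it is constant, each leaf projects into a spacelike line when $H=0$, and into a hyperbola branch $\phi\mapsto C-H^{-1}(\cosh\phi,\sinh\phi)$, with centre $C\in\R^2$, when $H\ne0$. We call these complete lines and branches the \emph{curves of curvature $H$}. They are closed subsets of the plane, and exactly one of them passes through a given point in a given spacelike direction.

\section{Classification of the symmetric surfaces}

\subsection{Regularity and characteristic points}

A \emph{profile} is a smooth horizontal spacelike curve $\gamma:\R\to\heis$, oriented so that $\dot a>0>\dot b$. We write $\sigma=\pi\circ\gamma$, and say that $\gamma$ has curvature $H$ if $\sigma$ is a curve of curvature $H$.

The lifts of $(a,b)\mapsto(b,a)$ and $(a,b)\mapsto(-a,-b)$ send profiles to profiles, after reversing the parameter. The group they generate permutes transitively the four half-spaces $\{\pm a>0\}$, $\{\pm b>0\}$, which cover the complement of the $z$-axis. For local questions off the axis we may therefore work in $\{a>0\}$.

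\begin{proposition}\label{prop:regular}
Let $\gamma$ be a profile. Off the $z$-axis, $S_\gamma$ is a smooth embedded spacelike surface, regularly parametrised by $(t,u)\mapsto B_u\gamma(t)$. Its characteristic points are those with $ab=0$, and its leaves are arcs of the curves $B_u\gamma$. If $\sigma$ passes through the origin, then $S_\gamma$ has exactly one point on the axis, and is not locally Euclidean there.
\end{proposition}

\begin{proof}
On $\{a>0\}$ the functions $(a,P,Q)$ are coordinates, in which $B_u\gamma(t)=(e^ua(t),P(t),Q(t))$. By \eqref{eq:PQ}, $\dot Q<0$ on the interval $\{t:a(t)>0\}$. So $t\mapsto Q(t)$ is a diffeomorphism from it onto an open interval $J$, and we can write $P(t)=\psi(Q(t))$ with $\psi$ smooth. Thus
\begin{equation}\label{eq:graph}
S_\gamma\cap\{a>0\}=\{a>0,\ Q\in J,\ P=\psi(Q)\}
\end{equation}
is a smooth graph, regularly parametrised by $(t,u)$. Its tangent plane is spanned by $K$ and the horizontal spacelike vector $\partial_tB_u\gamma$. Together with \eqref{eq:K}, this identifies the characteristic points and the leaves.

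If $\sigma(t_0)=0$, the boosts fix $\gamma(t_0)$, and the rest of $S_\gamma$ is split between the disjoint open sets $\{a<0<b\}$ and $\{b<0<a\}$. Removing one point thus disconnects the connected set $S_\gamma$, which cannot happen in a topological surface.
\end{proof}

\subsection{Causal behaviour}

\begin{proposition}\label{prop:causal}
Let $\gamma$ be a profile. If $S_\gamma$ has no characteristic point, then it is acausal. If $p$ is a characteristic point, then no neighbourhood of $p$ in $S_\gamma$ is achronal.
\end{proposition}

\begin{proof}
Suppose there is no characteristic point, so that $\sigma$ meets $\{ab=0\}$ at most at the origin. On $S_\gamma$, the pair $(\sign a,\sign b)$ then either is constant with nonzero entries, or takes only the values $(-1,1)$, $(0,0)$, $(1,-1)$. Let $\mu$ be a future-directed causal curve from $B_u\gamma(t)$ to $B_{u'}\gamma(t')$. Both signs are nondecreasing along $\mu$, so they must be constant along it. They are not both zero, because $a+b$ increases strictly. Hence $\mu$, and also the arc of $\gamma$ between $t$ and $t'$, lie over a single open quadrant. There, by \eqref{eq:PQ}, the boost-invariant functions $\widetilde P=(\sign b)P$ and $\widetilde Q=(\sign a)Q$ satisfy
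\[
\frac{d\widetilde P}{ds}=2|b|\,\frac{da}{ds},\qquad \frac{d\widetilde Q}{ds}=2|a|\,\frac{db}{ds}
\]
along horizontal curves. Computed along $\mu$, their increments between the two endpoints are nonnegative and not both zero. Computed along $\gamma$, the same increments have opposite signs or both vanish. This is a contradiction.

Now let $p$ be characteristic. By symmetry we may assume that $p=\gamma(t_0)$, with $a_0=a(t_0)>0$ and $b(t_0)=0$. Along $\gamma$, the derivative $\dot P=2b\dot a$ is positive before $t_0$ and negative after it. So the function $\psi$ in \eqref{eq:graph} attains its maximum $P(p)$ at $Q(p)$. Near $p$, the surface is the zero set of $G=P-\psi(Q)$, and $\partial_wG(p)=1+\psi'(Q(p))=1$.

Let $\ell$ be the horizontal lift through $p$ of the timelike line $s\mapsto(a,b)=(a_0+s,s)$. By \eqref{eq:PQ}, $P(\ell(s))=P(p)+s^2$, and therefore $G(\ell(s))\ge s^2$ for small $s$. Fix a small $\delta>0$, and let $\ell_h$ be the timelike curve obtained by translating $\ell$ vertically by $-h$. For small $h>0$,
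\[
G(\ell_h(0))<0<G(\ell_h(\pm\delta)).
\]
So $\ell_h$ meets $S_\gamma$ twice, as close to $p$ as we wish.
\end{proof}

\subsection{Isometry classes}

\begin{proposition}\label{prop:isom}
Let $\gamma$ and $\gamma'$ be profiles of constant curvature. An isometry of a given type maps $S_\gamma$ onto $S_{\gamma'}$ if and only if some $\Lambda$ in the corresponding component of $O(1,1)$ maps $\sigma$ onto $\sigma'$.
\end{proposition}

\begin{proof}
If $\Lambda\sigma=\sigma'$, then $\widehat\Lambda$ followed by a vertical translation maps $\gamma$ onto $\gamma'$, and hence $S_\gamma$ onto $S_{\gamma'}$.

Conversely, let $F(S_\gamma)=S_{\gamma'}$, with $\pi\circ F=\Lambda\pi+v$, and put $\sigma_1=\Lambda\sigma$. The map $F$ matches the smooth parts of the two surfaces and their leaves. A curve of constant curvature is determined by any of its arcs, so Proposition~\ref{prop:regular} gives an equality of families of plane curves:
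\begin{equation}\label{eq:families}
\{B_u\sigma_1+v:u\in\R\}=\{B_u\sigma':u\in\R\}.
\end{equation}
It suffices to show that $v=0$. Indeed, then $B_u\Lambda\sigma=\sigma'$ for some $u$, and $B_u\Lambda$ lies in the component of $\Lambda$.

If $\sigma_1$ and $\sigma'$ are hyperbola branches with centres $C_1$ and $C'$, take the $a$-coordinates of the centres in \eqref{eq:families}:
\[
\R_{>0}\,a(C_1)+a(v)=\R_{>0}\,a(C').
\]
Every set $\R_{>0}\,r$, $r\in\R$, has boundary $\{0\}$ in $\R$. Hence $a(v)=0$, and likewise $b(v)=0$.

If they are lines, they are boosts of lines $\{x=m_1\}$ and $\{x=m'\}$. The boosts of $\{x=m\}$ are the lines $\{e^{-u}a+e^ub=2m\}$, one in each spacelike direction. So \eqref{eq:families} says that $e^{-u}a(v)+e^ub(v)=2(m'-m_1)$ for all $u$, and again $v=0$.
\end{proof}

\subsection{Completeness of the list}

\begin{proposition}\label{prop:complete}
A connected, embedded, boost-symmetric $C^2$ spacelike surface $\Sigma$ with constant mean curvature $H$ is an open subset of $S_\gamma$ for some profile $\gamma$ of curvature $H$.
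\end{proposition}

\begin{proof}
Since $K$ is tangent to $\Sigma$, characteristic points have $ab=0$ by \eqref{eq:K}. Conversely, a point of $\Sigma$ with $ab=0$ is characteristic. Otherwise its horizontal tangent line would be null, being spanned by $K$ if the point is off the axis, and boost-invariant if it is on the axis.

We claim that every $p\in\Sigma$ is off the axis and lies on an open arc, contained in $\Sigma$, of a profile of curvature $H$. If $p$ is not characteristic, take its leaf. If it is, then near $p$ the surface is a graph over the $(a,b)$-plane, and $\theta|_\Sigma=M\,da+N\,db$. Here $M$ and $N$ are $C^1$, they vanish on $\{ab=0\}$, and $\partial_aN-\partial_bM=2$. At the origin both derivatives would vanish, so by symmetry we may assume that $a(p)\ne0=b(p)$. Then $\partial_aN(p)=0$ and $\partial_bM(p)=-2$, so $N/M=(N/b)/(M/b)$ extends continuously across $\{b=0\}$ near $p$. Peano's theorem, applied to $da/db=-N/M$, gives a $C^1$ horizontal curve in $\Sigma$ through $p$. Its parts in $\{b>0\}$ and $\{b<0\}$ run along leaves, so they project into two curves of curvature $H$. These curves pass through $\pi(p)$ with the same tangent, and hence coincide. This proves the claim.

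By Proposition~\ref{prop:regular}, the boosts of such an arc sweep out a surface, which is open both in $S_\gamma$ and in $\Sigma$. If two of these open sets overlap, they share an arc of a leaf, and this arc determines $S_\gamma$. As $\Sigma$ is connected, the same $S_\gamma$ serves for all $p$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\emph{Part} (i). Up to vertical translation and reparametrisation, the curves $\gamma_{(c,d)}$ are the lifts of all future hyperbola branches of radius $1$, and the curves $\gamma_{(\varepsilon,\alpha,\beta)}$ are the lifts of all spacelike lines. Any other curve of curvature $H\ne0$ is brought to the first form by the dilation $(x,y,z)\mapsto(|H|x,|H|y,H^2z)$, followed if necessary by $(x,y,z)\mapsto(-x,-y,z)$. These maps commute with boosts, so Propositions~\ref{prop:regular} and~\ref{prop:complete} give (i).

\medskip\noindent\emph{Part} (ii). By Propositions~\ref{prop:regular} and~\ref{prop:causal}, we only need to find where $\sigma$ meets the lines $x=\eta y$, $\eta=\pm1$. A crossing at the origin gives the singular point. A crossing elsewhere gives a characteristic half-line, namely its boost orbit.

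Along $\gamma_{(c,d)}$ we have $x-\eta y=e^{-\eta t}+c-\eta d$. This has a zero if and only if $\eta d>c$, and at that zero
\[
t=-\eta\log(\eta d-c),\qquad x=\frac{1-\Delta}{2(\eta d-c)},\qquad z=\frac{t+d}2+\frac{\eta(\Delta-1)}4.
\]
This gives \eqref{eq:char1}. The number of signs $\eta$ with $\eta d>c$ is zero if $c\ge|d|$, one if $-|d|\le c<|d|$, and two if $c<-|d|$. The crossings are at the origin exactly when $\Delta=1$. This is the top part of Table~\ref{tab:causal}.

Along $\gamma_{(\varepsilon,\alpha,\beta)}$ we have $x-\eta y=\alpha-\eta\varepsilon te^{-\eta\varepsilon\beta}$. This has a zero for each $\eta$, at which
\[
t=\eta\varepsilon\alpha e^{\eta\varepsilon\beta},\qquad x=me^{\eta\varepsilon\beta},\qquad z=\tfrac\eta2\,\alpha me^{\eta\varepsilon\beta}.
\]
This gives \eqref{eq:char2} and the rest of the table. If $\alpha=0$, then $z\equiv0$ and the boosts of $\sigma$ are all the spacelike lines through the origin, which gives the stated form of the surface.

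\medskip\noindent\emph{Part} (iii). We apply Proposition~\ref{prop:isom}. Lorentz maps preserve the absolute curvature of plane curves, so $|H|$ is an isometry invariant.

A map $\Lambda\in O(1,1)$ sends the future unit branch centred at $(c,d)$ to the one centred at $(c',d')$ if and only if it is time-preserving and $\Lambda(c,d)=(c',d')$. The boost orbits in the plane are the branches of the hyperbolas $\Delta=\text{const}\ne0$, the four open null half-lines, and the origin. This is the boost column of Table~\ref{tab:isom}. Composing with $(c,d)\mapsto(c,-d)$ gives the rotation column.

Finally, $B_{-\varepsilon\beta}$ maps the projection of $\gamma_{(\varepsilon,\alpha,\beta)}$ onto $\{x=m\}$, and distinct lines of this form are not boosts of one another. Each component of $O(1,1)$ consists of the boosts composed with one diagonal map $\Lambda=\operatorname{diag}(\pm1,\pm1)$, and this map sends $\{x=m\}$ to $\{x=\Lambda_{11}m\}$. The condition is therefore $m'=m$ for the two time-preserving types, and $m'=-m$ for the two time-inverting ones. \qed

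\begin{thebibliography}{CHMY05}
\addcontentsline{toc}{section}{References}

\bibitem[BKW25]{BKW25}
S.~Borza, W.~Klingenberg and P.~Wood. \emph{Optimal transport on the sub-Lorentzian Heisenberg group}. arXiv:2504.03062 (2025).

\bibitem[BPZ26]{BPZ26}
S.~Borza, A.~Pinamonti and O.~Zoghlami. \emph{Constant mean curvature surfaces in the sub-Lorentzian Heisenberg group}. arXiv:2605.31397 (2026).

\bibitem[BRZ25]{BRZ25}
S.~Borza, C.~Rigoni and O.~Zoghlami. \emph{Hausdorff dimension and failure of synthetic curvature bounds in the sub-Lorentzian Heisenberg group}. arXiv:2509.06563 (2025).

\bibitem[CHMY05]{CHMY05}
J.-H.~Cheng, J.-F.~Hwang, A.~Malchiodi and P.~Yang. \emph{Minimal surfaces in pseudohermitian geometry}. Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 4 (2005), 129--177.

\bibitem[Gro06]{Gro06}
M.~Grochowski. \emph{Reachable sets for the Heisenberg sub-Lorentzian structure on $\R^3$. An estimate for the distance function}. J. Dyn. Control Syst. 12 (2006), 145--160.

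\bibitem[GW15]{GW15}
M.~Grochowski and B.~Warhurst. \emph{Invariants and infinitesimal transformations for contact sub-Lorentzian structures on 3-dimensional manifolds}. SIGMA 11 (2015), 031.

\bibitem[RR06]{RR06}
M.~Ritor\'e and C.~Rosales. \emph{Rotationally invariant hypersurfaces with constant mean curvature in the Heisenberg group $\heis^n$}. J. Geom. Anal. 16 (2006), 703--720.

\bibitem[RR08]{RR08}
M.~Ritor\'e and C.~Rosales. \emph{Area-stationary surfaces in the Heisenberg group $\heis^1$}. Adv. Math. 219 (2008), 633--671.

\bibitem[SS23]{SS23}
Yu.~L.~Sachkov and E.~F.~Sachkova. \emph{Sub-Lorentzian distance and spheres on the Heisenberg group}. J. Dyn. Control Syst. (2023). DOI: 10.1007/s10883-023-09652-2.

\end{thebibliography}

\end{document}
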